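\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\EE{\mathbf{E}}
\def\PP{\mathbb{P}}
\def\P{\mathcal{P}}
\def\M{\mathcal{M}}
\def\V{\mathcal{V}}
\def\d{\boldsymbol{d}}
\def\dint{\,\mathrm{d}}
\def\wx{\widehat{x}}
\def\wH{\widehat{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp moment and stabilization conditions for multivariate normal approximation in geometric probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rates of multivariate normal convergence for sums of stabilizing scores of a marked Poisson process on $\R^d$, $d\ge2$, as the intensity $s$ tends to infinity. Suppose that the scores have $p$ moments and their volumes of stabilization have $\beta$ moments. Then the $\d_2$-, $\d_3$- and $\d_{convex}$-distances to the Gaussian vector with the same covariances are $O(s^{1-q/2})$, where $q=\min\{3,p(\beta+1)/(p+\beta)\}$. Under exponential stabilization the rate is $s^{-1/2}$ for $p>3$ and $s^{1-p/2}(\log s)^{p-1}$ for $2<p\le3$. All these rates are attained. For the comparison with the limiting Gaussian vector we find exactly those $(p,\beta)$ which guarantee the rate $s^{-1/d}$. Under exponential stabilization, where Schulte and Yukich assumed $p>6$, the condition is $p>2+2/d$. The proofs rest on a Berry--Esseen bound over convex sets for multilevel sums of local functions of independent variables.
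\end{abstract}

\section{Introduction}

Let $\P_{sg}$, $s\ge1$, be a Poisson process on $\R^d$, $d\ge2$, with intensity function $sg$, where $g$ is bounded. Many statistics in geometric probability can be written as
$$
H_s=\sum_{x\in\P_{sg}\cap A}\xi_s(x,\P_{sg})
$$
with a bounded set $A$ and an $\R^m$-valued score $\xi_s$ which is essentially determined by the points at distance of order $s^{-1/d}$ from $x$. Put $\wH_s:=s^{-1/2}(H_s-\E H_s)$. We write $\Sigma(s)$ for the covariance matrix of $\wH_s$, $\Sigma$ for its limit, and $N_\Theta$ for a centered Gaussian vector with covariance matrix $\Theta$.

Schulte and Yukich \cite[Theorems 2.1 and 2.2]{SY} proved that
\begin{equation}\label{SYrates}
\d(\wH_s,N_\Sigma)=O(s^{-1/d})\qquad\text{and}\qquad \d(\wH_s,N_{\Sigma(s)})=O(s^{-1/2})
\end{equation}
for two smooth distances and for the convex distance. They assume exponential stabilization and moments of order greater than six, uniformly under the insertion of nine points. For the first bound the radius of stabilization must also be monotone and locally determined. The exponents in \eqref{SYrates} cannot be improved. The hypotheses, however, are far from the third moments of the classical Berry--Esseen theorem. In this paper we find the exact range of moment and tail exponents for which \eqref{SYrates} holds.

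Let the scores have $p$ moments and let the $d$th power of the rescaled radius of stabilization have $\beta$ moments. We show that the second bound in \eqref{SYrates} is guaranteed if and only if
$$
\frac3p+\frac2\beta\le1,
$$
and that the first is guaranteed if and only if
\begin{equation}\label{range}
\frac{2+2/d}{p}+\frac{1+2/d}{\beta}\le1\qquad\text{and}\qquad\frac2p+\frac{3/2+1/d}{\beta}<1 .
\end{equation}
Under exponential stabilization the conditions become $p>3$ and $p>2+2/d$, and both bounds can fail at the endpoint. We also obtain the optimal rate for $\d(\wH_s,N_{\Sigma(s)})$ when it is slower than $s^{-1/2}$. Inserted points and monotonicity are not needed.

For $m=1$, dependency graph methods \cite{BX,CS,PY} give rates with logarithmic factors. These were removed in \cite{LSY}, using the second order Poincar\'e inequalities of \cite{LPS}, for exponentially stabilizing scores with more than four moments. Trauthwein and Yukich \cite{TY} recently obtained the rate $s^{-1/2}$ under fifth moments and a distributional localization condition. Both \cite{LSY} and \cite{TY} cover general metric spaces, which we do not treat. For $m\ge2$, Trauthwein \cite{T} bounds the smooth distances by $p$th moments of difference operators, $2<p\le4$. In the present scaling her bounds have order $s^{2/p-1}$, so that the rate $s^{-1/2}$ requires four moments. The convex distance under low moment assumptions is left open there. Our rates improve on these results even for $m=1$ and for smooth test functions.

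Bounds in the convex distance for sums with a fixed local dependence structure are given in \cite{Fang,FR}. For real-valued stationary sequences, Jirak \cite{J} has found sharp conditions for the Berry--Esseen rate in terms of $L^3$-dependence coefficients.

The proof does not use Malliavin calculus. We cut the scores into bounded local layers, the $k$th of which is present with probability about $2^{-k}$. This combines the quantile method familiar from mixing sequences \cite{Rio} with a multilevel decomposition, an idea used with Stein's method by Fischer \cite{F}. As in \cite{B,FR,G,SY2}, we then derive a recursive inequality for the convex distance. The main difficulty is to bound the probability that a rare local event occurs while the sum lies near the boundary of a convex set. Resampling the input near the event makes the two independent, but it displaces the sum by a random amount, as in the concentration approach of \cite{CS}. Our observation is that an unusually large displacement forces another local event which is much rarer. The resulting inequality is a contraction (Lemma \ref{key}).

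Section \ref{sec:main} contains the main results and Section \ref{sec:appl} an application. The bound for multilevel sums is proved in Section \ref{sec:multi}. From it we deduce the main results in Section \ref{sec:proofs}, apart from a covariance estimate which is established in Section \ref{sec:cov}.

\section{Main results}\label{sec:main}

\subsection{Notation and definitions}

\noindent{\bf Marked Poisson processes.} Let $W\subseteq\R^d$ be measurable and let $g:\R^d\to[0,\infty)$ be bounded, measurable and zero outside $W$. For a function or constant $u\ge0$, let $\P_u$ be a Poisson process on $\R^d$ with intensity $u$ and with i.i.d.\ marks from a fixed distribution. A point $x$ together with its mark is denoted by $\wx$. Under an expectation, a deterministic point $x$ receives an independent random mark. Translations, dilations and restrictions of configurations act on the positions only. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the closed ball, and $\kappa_d:=\Vol(B(0,1))$. Throughout, $\ell:=s^{1/d}$.

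\medskip
\noindent{\bf Random sums.} Scores are measurable $\R^m$-valued functions $\xi_s(\wx,\M)$ of a marked point and a locally finite marked configuration, with the convention $\xi_s(\wx,\M)=\xi_s(\wx,\M\cup\{\wx\})$. Let $A_1,\dots,A_m\subseteq W$ be bounded measurable sets whose union $A$ has positive volume. Let $f_i:\R^d\to[-1,1]$ be measurable and zero outside $A_i$, and put $f:=\operatorname{diag}(f_1,\dots,f_m)$. We study
$$
H_s:=\sum_{\wx\in\P_{sg}}f(x)\,\xi_s(\wx,\P_{sg}),\qquad \wH_s:=\frac{H_s-\E H_s}{\sqrt s},\qquad\Sigma(s):=\Cov(\wH_s).
$$

\noindent{\bf Moment condition.} The scores have \emph{$p$ moments}, $p\in(2,\infty)$, if there is a constant $C_{mom}\ge1$ such that
\begin{equation}\label{mom}
\E|\xi_s(\wx,\P_{sg})|^p\le C_{mom}^p,\qquad x\in A,\ s\ge1.
\end{equation}

\noindent{\bf Stabilization.} Suppose that for $r\ge1$ there are scores $\xi_s^{[r]}(\wx,\M)$ depending only on $\wx$ and $\M\cap B(x,r/\ell)$, and that there are random variables $\V_s\ge1$ with
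\begin{equation}\label{stab}
\E\min\{1,|\xi_s(\wx,\P_{sg})-\xi_s^{[r]}(\wx,\P_{sg})|\}\le\PP(\V_s>r^d),\qquad x\in A,\ r,s\ge1.
\end{equation}
The scores are \emph{stabilizing of order $\beta\in(0,\infty)$} if $\sup_s\E\V_s^\beta\le C_{stab}^\beta<\infty$. They are \emph{exponentially stabilizing} if $\sup_s\E e^{c\V_s}<\infty$ for some $c>0$. One may think of $\V_s$ as the $d$th power of the rescaled radius of stabilization. Condition \eqref{stab} covers approximation by short-range scores both in probability and in $L^1$; compare \cite{TY}.

\medskip
\noindent{\bf Scaled scores and regular data.} The next two conditions are only needed for the convergence of $\Sigma(s)$. Put $\xi_s^{[\infty]}:=\xi_s$. The scores are \emph{scaled} if
$$
\xi_s^{[r]}(\wx,\M)=\zeta^{[r]}(\wx,\ell(\M-x)),\qquad r\in[1,\infty],
$$
where $\zeta^{[r]}$ does not depend on $s$ and $x\mapsto\zeta^{[r]}(\wx,\M)$ is Lipschitz on $W$, uniformly in $r$, $\M$ and the mark. The data are \emph{regular} if $g$ is Lipschitz on $W$, each $f_i$ is Lipschitz on $A_i$, and
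\begin{equation}\label{bdry}
\Vol(\{x\in A:\dist(x,\partial W\cup\partial A_1\cup\dots\cup\partial A_m)\le r\})\le Cr,\qquad r>0.
\end{equation}

\noindent{\bf Distances.} Each distance has the form $\d(X,Y)=\sup_h|\E h(X)-\E h(Y)|$. For $\d_2$ the supremum is over the $1$-Lipschitz $C^2$-functions whose Hessian has operator norm at most one. For $\d_3$ it is over the $C^3$-functions whose partial derivatives of orders two and three are bounded by one. For $\d_{convex}$ it is over the indicators of measurable convex sets.

\subsection{Statements of the main results}

\begin{theo}\label{thm1}
Let the data be regular. Assume that the scores are scaled, have $p$ moments and are stabilizing of order $\beta$, and that \eqref{mom} and \eqref{stab} also hold with the stationary process $\P_{sg(x)}$ in place of $\P_{sg}$. If \eqref{range} holds, then $\Sigma:=\lim_{s\to\infty}\Sigma(s)$ exists and there is a constant $C$ with the following properties.
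\begin{itemize}
\item[(a)] For all $s\ge1$, $\d_3(\wH_s,N_\Sigma)\le Cs^{-1/d}$.
\item[(b)] If $\Sigma$ is positive definite, then $\d(\wH_s,N_\Sigma)\le Cs^{-1/d}$ for $\d\in\{\d_2,\d_{convex}\}$ and all $s\ge1$.
\end{itemize}
In particular, for exponentially stabilizing scores it suffices that $p>2+2/d$.
\end{theo}

Our second theorem needs neither scaling nor regularity. Define
$$
q:=\min\Big\{3,\frac{p(\beta+1)}{p+\beta}\Big\}.
$$
Thus $q>2$ if and only if $2/p+1/\beta<1$, and $q=3$ if and only if $3/p+2/\beta\le1$. The first inequality in \eqref{range} says that $q\ge2+2/d$.

\begin{theo}\label{thm2}
Assume that the scores have $p$ moments and that one of the following cases applies:
$$
\rho(s):=\begin{cases}
s^{1-q/2}&\text{for stabilization of order $\beta$ with $q>2$},\\
s^{-1/2}&\text{for exponential stabilization and $p>3$},\\
s^{1-p/2}(1+\log s)^{p-1}&\text{for exponential stabilization and $2<p\le3$}.
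\end{cases}
$$
Then there are constants $C,C'$ such that the following holds for all $s\ge1$.
\begin{itemize}
\item[(a)] $\d_3(\wH_s,N_{\Sigma(s)})\le C\rho(s)$.
\item[(b)] If $\Sigma(s)$ is positive definite and $\d\in\{\d_2,\d_{convex}\}$, then
$$
\d(\wH_s,N_{\Sigma(s)})\le C\max\{1,\|\Sigma(s)^{-1}\|_{op}^{3/2}\}\,\rho(s).
$$
\item[(c)] In the first case, for positive definite $\Sigma(s)$,
$$
\d_{convex}(\wH_s,N_{\Sigma(s)})\le C'm^{(q-2)/4}\Vol(A)\,\|\Sigma(s)^{-1}\|_{op}^{q/2}\,C_{mom}^q\,C_{stab}^{q-1}\,s^{1-q/2},
$$
where $C'$ depends only on $d$, $p$, $\beta$ and $\|g\|_\infty$.
\end{itemize}
\end{theo}

\noindent\emph{Remarks.} (i) (Comparison with \cite{SY}.) By Lemma \ref{compare} below, Theorems \ref{thm1} and \ref{thm2} apply under the hypotheses of \cite[Theorems 2.1 and 2.2]{SY}, respectively. Under the former, $\Sigma$ is the matrix computed there. The normalization $|f_i|\le1$ is no restriction.

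\smallskip
\noindent(ii) (Dependence on $m$.) For $q=3$ the factor $m^{1/4}$ in (c) is the one Bentkus \cite{B} obtained for i.i.d.\ summands. For independent summands Ling \cite{L} has recently removed it. We do not know whether it can be removed here.

\smallskip
\noindent(iii) (Bounded scores.) For bounded scores the rate $s^{-1/2}$ holds whenever $\beta>2$. The limiting case $p=\infty$, $\beta=2$ is not covered.

\subsection{Optimality of rates}

In this subsection $m=1$ and $\d$ is any of the three distances.

\begin{prop}\label{opt2}
In each of the three cases of Theorem \ref{thm2}, and for all admissible $p$ and $\beta$, there are scores satisfying the assumptions such that $\inf_s\Sigma(s)>0$ and
$$
\liminf_{s\to\infty}\rho(s)^{-1}\d(\wH_s,N_{\Sigma(s)})>0.
$$
This remains true in the first case with $q=2$, where the distance therefore need not tend to zero.
\end{prop}

The rate $s^{-1/d}$ is attained by \cite[Proposition 2.4]{SY} for $d\ge3$, and by $\xi_s\equiv1$ for $d=2$. The range in which we prove it is also optimal.

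\begin{prop}\label{opt1}
Consider either {\rm(a)} stabilization of order $\beta$, where $q>2$ and one of the inequalities in \eqref{range} fails, or {\rm(b)} exponential stabilization and $p=2+2/d$. Then there are data and translation invariant scores satisfying all other assumptions of Theorem \ref{thm1} such that $\Sigma(s)\to\Sigma\in(0,\infty)$ and
$$
\limsup_{s\to\infty}s^{1/d}\,\d(\wH_s,N_\Sigma)=\infty.
$$
\end{prop}

The exponentially stabilizing examples have monotone, locally determined radii of stabilization, and their moment bounds persist when nine points are inserted. So the logarithm in Theorem \ref{thm2} and the failure at $p=2+2/d$ are not caused by our weaker definitions.

\section{Applications}\label{sec:appl}

\noindent{\bf Entropy vectors.} Let $W$ be a convex body on which $g$ is bounded away from zero. For $\tau_1,\dots,\tau_m\in\R$ consider the scores with coordinates
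$$
\xi_s^{(i)}(x,\M):=\big(\ell\dist(x,\M\setminus\{x\})\big)^{\tau_i},
$$
set to zero if $\M\setminus\{x\}$ is empty. The corresponding sums are used to estimate R\'enyi entropies of orders $1-\tau_i/d$. The case $\tau_i\ge0$ is treated in \cite[Theorem 3.2]{SY}. For $\tau_i<0$, that is, for orders above one, the moment condition of \cite{SY} fails, because a point may be inserted arbitrarily close to $x$.

\begin{theo}
If $\min_i\tau_i>-d/3$, then Theorem \ref{thm2} applies with $\rho(s)=s^{-1/2}$. If $\min_i\tau_i>-d^2/(2d+2)$ and the data are regular, then the conclusions of Theorem \ref{thm1} hold.
\end{theo}

\begin{proof}
Let $\xi_s^{[r]}(x,\M):=\xi_s(x,\M\cap B(x,r/\ell))$. These scores are scaled. For $\P_{sg}$ and for $\P_{sg(x)}$, the rescaled nearest neighbor distance $D$ satisfies $\PP(r<D<\infty)\le e^{-cr^d}$ and $\PP(D\le r)\le Cr^d$. Hence the scores are exponentially stabilizing and have $p$ moments whenever $p\min_i\tau_i>-d$.
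\end{proof}

\section{Multivariate normal approximation of multilevel sums}\label{sec:multi}

Let $X=(X_j)_{j\in\Z^d}$ be a family of independent random elements. The box $\square(i,r):=\{j\in\Z^d:\|j-i\|_\infty\le r\}$ has between $r^d$ and $(3r)^d$ elements for $r\ge1$. Fix $a>0$, $b\ge0$ and $\gamma\in(0,1]$ with
\begin{equation}\label{crit}
a+(1+\gamma)(a+b)=1.
\end{equation}
Let $Q_k>0$ and $1\le V_0\le V_1\le\dots$ be numbers satisfying
\begin{equation}\label{growth}
|\log_2(Q_{k+1}/Q_k)-a|\le\eta,\qquad|\log_2(V_{k+1}/V_k)-b|\le\eta,\qquad k\ge0,
\end{equation}
and put $r_k:=V_k^{1/d}$ and $R_k:=V_kQ_k$. For $i\in\Z^d$ and $k\ge0$ let $Y_{i,k}$ be a centered $\R^m$-valued function of $(X_j)_{j\in\square(i,r_k)}$. We assume that for each $k$ only finitely many $Y_{i,k}$ are non-zero and that, for some $n>0$,
\begin{equation}\label{layers}
|Y_{i,k}|\le Q_k,\qquad\sum_i\E|Y_{i,k}|\le n2^{-k}Q_k.
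\end{equation}
Define $S_k:=\sum_iY_{i,k}$, $S:=\sum_kS_k$, $\Gamma:=\Cov(S)$ and
$$
\nu_k:=n2^{-k}Q_kR_k,\qquad\omega(t):=\min\{1,t\}^\gamma,\qquad L:=\sum_{k\ge0}\nu_k\,\omega(R_k).
$$
Let $N$ be a standard Gaussian vector in $\R^m$.

\begin{theo}\label{general}
There is an $\eta>0$, depending only on $a,b,\gamma$, such that \eqref{growth} and \eqref{layers} imply:
\begin{itemize}
\item[(a)] $\d_3(S,N_\Gamma)\le C_mL$;
\item[(b)] $\d_2(S,N_\Gamma)\le C(1+\|\Gamma^{-1}\|_{op}^{1/2})L$ if $\Gamma$ is positive definite;
\item[(c)] $\d_{convex}(S,N)\le Cm^{\gamma/4}L$ if $\Gamma$ is the identity matrix.
\end{itemize}
Here $C$ depends only on $d,a,b,\gamma$, and $C_m$ depends in addition on $m$.
\end{theo}

In this section all constants $C$, and those implicit in $O(\cdot)$, depend only on $d,a,b,\gamma$. Tensors carry the projective norm and the multilinear forms $\nabla^jF$ carry the operator norm. Both are written $|\cdot|$, so that $|Z\otimes Z'|\le|Z||Z'|$ and $|\langle Z,\nabla^jF\rangle|\le|Z||\nabla^jF|$.

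By \eqref{crit}, for small $\eta$,
\begin{equation}\label{geom}
Q_k,\ R_k,\ \nu_kR_k^2\ \text{ increase geometrically},\qquad \nu_k,\ 2^{-k}R_k^{1+\gamma}\ \text{ decrease geometrically}.
\end{equation}
Indeed, up to $O(\eta)$ the binary logarithms of the successive ratios are $a$, $a+b$, $(2-\gamma)(a+b)$, $-\gamma(a+b)$ and $-a$. A further smallness condition on $\eta$ appears in Lemma \ref{key}. Locality and \eqref{layers} give
\begin{equation}\label{covkl}
|\E S_k\otimes S_l|\le C\nu_lQ_k/Q_l,\qquad k\le l.
\end{equation}
In particular the series defining $S$ converges in $L^2$.

\medskip
\noindent{\bf Local families and resampling.} Fix an infinite supply of independent copies of $X$. A family $Z=(Z_i)_{i\in\Z^d}$ of random tensors is \emph{$r$-local} if there are finitely many of these copies such that each $Z_i$ is a function of them and of $(X_j)_{j\in\square(i,r)}$. We suppress the index $i$ and write
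$$
\EE Z:=\sum_i\E Z_i .
$$
A \emph{$k$-atom} is a $wr_k$-local family with $|Z|\le w$ and $\EE|Z|\le wn2^{-k}$, where $w\ge1$ is a constant. Thus $Y_k/Q_k$ is a $k$-atom, where $Y_k:=(Y_{i,k})_i$. The operations on atoms below are iterated at most three times, so $w$ will depend only on $d,a,b,\gamma$.

Let $Z$ be any $wr_k$-local family, $w\ge1$, and take a copy $X'$ not used by $Z$. Let $S'=S'_i$ be the value of $S$ after $X_j$ is replaced by $X_j'$ for all $j\in\square(i,wr_k)$. Then $S_i'$ has the law of $S$ and is independent of $Z_i$, whence
\begin{equation}\label{indep}
\EE\langle Z,G(S')\rangle=\langle\EE Z,\E G(S)\rangle
\end{equation}
whenever $\EE|Z|$ and $\E|G(S)|$ are finite. Write $D_l:=S_l-S_l'$ for the corresponding change of $S_l$, and put $U_h:=\sum_{l\le h}D_l$ and $U:=S-S'$. Only the $Y_{j,l}$ with $j\in\square(i,wr_k+r_l)$ can change. Hence $D_l$ is $3wr_{k\vee l}$-local and $|D_l|\le C_0w^dV_{k\vee l}Q_l$, where $C_0:=2\cdot6^d$. For $l\ge k$ we obtain
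\begin{equation}\label{D}
|D_l|\le C_0w^dR_l,\qquad\EE|D_l|\le C_0w^dn2^{-l}R_l,\qquad|U_l|\le Cw^dR_l.
\end{equation}

\begin{lemm}\label{atoms}
Let $Z$ be a $k$-atom, and resample as above.
\begin{itemize}
\item[(a)] For $t\in\{1,2,3\}$ there are $l$-atoms $Z^{(l)}$, $l\ge k$, with $Z\otimes U_h^{\otimes t}=\sum_{l=k}^hR_l^tZ^{(l)}$ for all $h\ge k$.
\item[(b)] For $j\in\{0,1\}$, $\EE\,|Z||U|^j\omega(|U|)\le Cn2^{-k}R_k^j\omega(R_k)$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Put $R_k^tZ^{(k)}:=Z\otimes U_k^{\otimes t}$ and $R_l^tZ^{(l)}:=Z\otimes(U_l^{\otimes t}-U_{l-1}^{\otimes t})$ for $l>k$. The latter has norm at most $CR_l^{t-1}|D_l|$, so \eqref{D} gives the claim.

(b) Apply Minkowski's inequality to $U=U_k+\sum_{l>k}D_l$. By \eqref{D} and \eqref{geom},
$$
(\EE|Z||U|^{1+\gamma})^{\frac1{1+\gamma}}\le C\sum_{l\ge k}(n2^{-l}R_l^{1+\gamma})^{\frac1{1+\gamma}}\le C(n2^{-k}R_k^{1+\gamma})^{\frac1{1+\gamma}}.
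$$
H\"older's inequality gives $\EE|Z||U|^t\le Cn2^{-k}R_k^t$ for $0\le t\le1+\gamma$. Use $t=j+\gamma$ if $R_k\le1$, and $t=j$ otherwise.
\end{proof}

For a smooth function $F$ put
$$
\mathcal S(F):=\E\big[\langle S,\nabla F(S)\rangle-\langle\Gamma,\nabla^2F(S)\rangle\big].
$$

\begin{lemm}\label{smooth}
If $|\nabla^2F|\le1$ and $|\nabla^3F|\le1$, then $|\mathcal S(F)|\le CL$.
\end{lemm}

\begin{proof}
Resample for $Y_k$. Since $Y_k$ is centered, \eqref{indep} and Lemma \ref{atoms}(b) yield
$$
\EE\langle Y_k,\nabla F(S)\rangle=\EE\langle Y_k,\nabla F(S)-\nabla F(S')\rangle=\EE\langle Y_k\otimes U,\nabla^2F(S)\rangle+O(\nu_k\omega(R_k)).
$$
By Lemma \ref{atoms}(a), $Y_k\otimes U=Q_k\sum_{l\ge k}R_lZ^{(k,l)}$ with $l$-atoms $Z^{(k,l)}$. Resampling for $Z^{(k,l)}$ gives
$$
\EE\langle Z^{(k,l)},\nabla^2F(S)\rangle=\langle\EE Z^{(k,l)},\E\nabla^2F(S)\rangle+O(n2^{-l}\omega(R_l)).
$$
Now sum over $k\le l$, using $\sum_{k\le l}Q_k\le CQ_l$ and $\sum_k\EE\,Y_k\otimes U=\sum_k\E S_k\otimes S=\Gamma$.
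\end{proof}

The derivatives of a smoothed indicator are large, but only near the boundary of the set. We describe this by a continuous function $\psi:\R^m\to(0,1]$ and numbers $\lambda,\Lambda>0$ such that, for all $x,y\in\R^m$ and $t\ge0$,
\begin{equation}\label{psi}
\psi(x+y)\le e^{|y|/\lambda}\psi(x),\qquad\E\sup_{|y|\le t}\psi(S+y)\le\Lambda(1+t/\lambda)^\gamma.
\end{equation}
The next lemma is the main step of the proof.

\begin{lemm}\label{key}
Under \eqref{psi}, every $k$-atom $Z$ satisfies $\EE|Z|\psi(S)\le C\Lambda n2^{-k}(1+R_k/\lambda)^\gamma$.
\end{lemm}

\begin{proof}
Put $u(k,w):=n2^{-k}w^{d\gamma}(1+R_k/\lambda)^\gamma$. Let $\Theta$ be the supremum of $\EE Z\psi(S)/u(k,w)$ over all $k\ge0$, all real $w\ge1$, and all $wr_k$-local families with $0\le Z\le1$ and $\EE Z\le n2^{-k}$. Since $\psi\le1$, we have $\Theta\le1$. It suffices to prove $\Theta\le C\Lambda$.

Take such $k,w,Z$ and resample. Let $J$ be a positive integer to be chosen, and put $h:=k+J$ and $\theta:=1-a-b-3\eta\in(0,1)$. For $j\ge1$ define
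$$
Z^{(j)}:={\bf1}\{|D_{h+j}|>C_0w^dR_h2^{-\eta j}\},\qquad k_j:=h+\lfloor\theta j\rfloor,\qquad w_j:=3wr_{h+j}/r_{k_j}\ge1.
$$
Then $Z^{(j)}$ is $w_jr_{k_j}$-local. By Markov's inequality, \eqref{D} and \eqref{growth},
$$
\EE Z^{(j)}\le n2^{-h-j+\eta j}R_{h+j}/R_h\le n2^{-h-\theta j}\le n2^{-k_j}.
$$
If $Z^{(j)}=0$ for all $j$, then $|S-S'|\le t:=Cw^dR_h$. Therefore
$$
Z\psi(S)\le Z\sup_{|y|\le t}\psi(S'+y)+\sum_{j\ge1}Z^{(j)}\psi(S).
$$
By \eqref{indep}, \eqref{psi} and the definition of $\Theta$,
\begin{equation}\label{contract}
\EE Z\psi(S)\le C_J\Lambda\,u(k,w)+\Theta\sum_{j\ge1}u(k_j,w_j),
\end{equation}
where $C_J$ also depends on $J$. Moreover,
\begin{align*}
\frac{u(k_j,w_j)}{u(k,w)}&\le3^d\,2^{-(k_j-k)}\Big(\frac{V_{h+j}}{V_{k_j}}\,\frac{R_{k_j}}{R_k}\Big)^\gamma=3^d\,2^{-(k_j-k)}\Big(\frac{V_{h+j}}{V_k}\,\frac{Q_{k_j}}{Q_k}\Big)^\gamma\\
&\le C\,2^{\gamma(b+\eta)(J+j)-(1-\gamma(a+\eta))(J+\theta j)}=:C\,2^{-c_1J-c_2j}.
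\end{align*}
At $\eta=0$ we have $c_1=1-\gamma(a+b)>0$. By \eqref{crit} we then also have $\theta=(1+\gamma)a+\gamma b$, so that
$$
c_2=\theta(1-\gamma a)-\gamma b=(1+\gamma)a-\gamma a\theta\ge a>0.
$$
Hence $c_1,c_2>0$ for small $\eta$. We can thus choose $J$, independently of $k$, $w$ and $Z$, such that the sum in \eqref{contract} is at most $u(k,w)/2$. This gives $\Theta\le C_J\Lambda+\Theta/2$, and $\Theta$ is finite.
\end{proof}

\begin{lemm}\label{expansion}
Assume \eqref{psi} and let $F\in C^4$ satisfy $|\nabla^jF|\le\lambda^{-j}\psi$ for $1\le j\le4$. With $\kappa:=\min\{k:R_k>\lambda\}$,
$$
|\mathcal S(F)|\le C\Lambda\lambda^{-2}\nu_\kappa+C\,|\E\nabla^3F(S)|\sum_{k<\kappa}\nu_kR_k .
$$
\end{lemm}

\begin{proof}
Dividing $S$ and all $Q_k$ by $\lambda$, we may assume $\lambda=1$. By Lemma \ref{key} and \eqref{geom},
$$
\sum_{k\ge\kappa}|\EE\langle Y_k,\nabla F(S)\rangle|\le C\Lambda\sum_{k\ge\kappa}n2^{-k}Q_kR_k^\gamma\le C\Lambda\nu_\kappa.
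$$
Let $\Gamma_\kappa:=\Cov(\sum_{k<\kappa}S_k)$. Then $|\Gamma-\Gamma_\kappa|\le C\nu_\kappa$ by \eqref{covkl}, and $|\E\nabla^2F(S)|\le\Lambda$. Hence
\begin{equation}\label{low}
\mathcal S(F)=\sum_{k<\kappa}\EE\langle Y_k,\nabla F(S)\rangle-\langle\Gamma_\kappa,\E\nabla^2F(S)\rangle+O(\Lambda\nu_\kappa).
\end{equation}
If $\kappa=0$ we are done. Otherwise $1<R_\kappa\le C$.

For $j\in\{1,2,3\}$, a \emph{term of order $j$} is an expression
$$
T=\sum_{k<\kappa}Q_kR_k^{j-1}\,\EE\langle Z^{(k)},\nabla^jF(S)\rangle
$$
with $k$-atoms $Z^{(k)}$. Its \emph{coefficient} is $\tau:=\sum_{k<\kappa}Q_kR_k^{j-1}\EE Z^{(k)}$. We claim that
\begin{equation}\label{step}
T=\langle\tau,\E\nabla^jF(S)\rangle+\sum_{j<j'\le3}T_{j'}+O(\Lambda\nu_\kappa),
\end{equation}
where $T_{j'}$ is a term of order $j'$.

To see this, resample for $Z^{(k)}$. We have $S'=S-U_{\kappa-1}-\sum_{l\ge\kappa}D_l$ with $|U_{\kappa-1}|\le C$. By distinguishing $|x-y|\le1$ from $|x-y|>1$ one obtains $|\nabla^jF(x)-\nabla^jF(y)|\le C|x-y|(\psi(x)+\psi(y))$. Together with Taylor's formula and \eqref{psi}, this gives
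\begin{equation}\label{taylor}
\begin{split}
&\Big|\nabla^jF(S')-\sum_{t=0}^{3-j}\frac{(-1)^t}{t!}\nabla^{j+t}F(S)[U_{\kappa-1}^{\otimes t}]\Big|\\
&\qquad\le C|U_{\kappa-1}|^{4-j}\psi(S)+C\sum_{l\ge\kappa}|D_l|(\psi(S)+\psi(S')).
\end{split}
\end{equation}
Pair this with $Q_kR_k^{j-1}Z^{(k)}$, apply $\EE$, and sum over $k<\kappa$. By \eqref{indep}, $\nabla^jF(S')$ contributes $\langle\tau,\E\nabla^jF(S)\rangle$. The summand $t=0$ contributes $T$. A summand $t\ge1$ contributes a term of order $j+t$, by Lemma \ref{atoms}(a) and $\sum_{k\le l}Q_kR_k^{j-1}\le CQ_lR_l^{j-1}$.

By Lemmas \ref{atoms}(a) and \ref{key}, the first error in \eqref{taylor} contributes at most
$$
C\Lambda\sum_{k\le l<\kappa}Q_kR_k^{j-1}R_l^{4-j}n2^{-l}\le C\Lambda\sum_{l<\kappa}\nu_lR_l^2\le C\Lambda\nu_\kappa.
$$
Exchanging $X$ and $X'$ on the resampled box shows that $\EE|D_l|\psi(S')=\EE|D_l|\psi(S)$. As $D_l/R_l$ is an $l$-atom, the second error contributes at most
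$$
C\Lambda\sum_{k<\kappa}Q_k\sum_{l\ge\kappa}n2^{-l}R_l^{1+\gamma}\le C\Lambda\nu_\kappa.
$$
Both estimates use \eqref{geom}. This proves \eqref{step}.

The sum in \eqref{low} is a term of order $1$ with coefficient zero. The term of order $2$ which \eqref{step} produces from it has coefficient $\sum_{k<\kappa}\EE\,Y_k\otimes U_{\kappa-1}=\Gamma_\kappa$. Apply \eqref{step} to this term, and then to the two terms of order $3$ that have arisen. Their coefficients have norm at most $C\sum_{k<\kappa}\nu_kR_k$, and the lemma follows.
\end{proof}

We now recall two facts on closed convex sets $K\subseteq\R^m$. Write $K^t:=\{x:\dist(x,K)\le t\}$. Ball's bound \cite{Ball} on the Gaussian perimeter gives
\begin{equation}\label{ball}
\PP(N\in K^t\setminus K)\le4m^{1/4}t.
\end{equation}
By \cite[Lemmas 2.1 and 2.2]{B} there is a non-increasing function $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$ with the following properties. The gradient of $h_{K,\eps}:=\chi(\dist(\cdot,K)/\eps)$ is bounded by $2/\eps$ and is $8/\eps^2$-Lipschitz, and
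\begin{equation}\label{smoothing}
\delta:=\d_{convex}(S,N)\le4m^{1/4}\eps+\sup_K|\E h_{K,\eps}(S)-\E h_{K,\eps}(N)|,\qquad\eps>0.
\end{equation}

\begin{lemm}\label{weight}
Let $K\ne\emptyset,\R^m$ be closed and convex, and let $F(x):=\E h_{K,\eps}(x+\lambda N)$. There is a function $\psi$ satisfying \eqref{psi} with $\Lambda=C(\delta+m^{\gamma/4}(\eps+\lambda)^\gamma)$ such that
$$
|\nabla^jF|\le C\lambda^{-j}(\lambda/\eps)^i\psi,\qquad1\le j\le4,\quad0\le i\le\min\{j,2\}.
$$
\end{lemm}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. Put
$$
\phi(x):=\Phi^{-1}(\PP(x+\lambda N\in K)),\qquad\Psi:=\max\{\phi,\dist(\cdot,K^\eps)/\lambda\},\qquad\psi:=e^{-\Psi}.
$$
Either $\phi\equiv-\infty$, or $\phi$ is $1/\lambda$-Lipschitz by the Neyman--Pearson lemma. This gives the first part of \eqref{psi}.

Let $i$ of the derivatives act on $h_{K,\eps}$ and the other $j-i$ on the Gaussian density. In unit directions the latter produce $\lambda^{i-j}$ times a Hermite polynomial with second moment at most $(j-i)!$. If $i=0$, this polynomial is centered, so $h_{K,\eps}$ may be replaced by $h_{K,\eps}-1$. Since $h_{K,\eps}$ equals one on $K$ and zero outside $K^\eps$, the Cauchy--Schwarz inequality gives
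$$
|\nabla^jF(x)|\le C\lambda^{-j}(\lambda/\eps)^i\min\{\PP(x+\lambda N\notin K),\PP(x+\lambda N\in K^\eps)\}^{1/2}.
$$
By the definition of $\phi$ and separation by a half-space, the last factor is at most $e^{-\Psi(x)^2/4}\le e\psi(x)$.

For $u\ge1$ the set $\{\phi\ge u\}$ is contained in $K$, and it is convex by log-concavity. As $\{\Psi<u\}\subseteq K^{\eps+u\lambda}\setminus\{\phi\ge u\}$, we obtain from \eqref{ball} that
$$
\PP(\Psi(S)<u)\le2\delta+4m^{1/4}(\eps+u\lambda)+\PP(N\in K,\ \phi(N)<u).
$$
Put $r:=u\lambda$. Suppose that $E:=(K-x)/r$ has Gaussian measure at least $\Phi(1)$. Then $E$ contains the unit ball, again by separation. So $uE=E+(u-1)E\supseteq E^{u-1}$, and the Gaussian isoperimetric inequality gives $\phi(x)\ge u$. Hence, with an independent copy $N'$ of $N$,
\begin{align*}
\Phi(-1)\,\PP(N\in K,\ \phi(N)<u)&\le\PP(N\in K,\ N+rN'\notin K)\\
&\le\PP(N\notin K,\ N+rN'\in K)+\d_{TV}(N,\sqrt{1+r^2}N).
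\end{align*}
The first summand is at most $\E{\bf1}\{N\notin K\}\Phi(-\dist(N,K)/r)\le4m^{1/4}r$ by \eqref{ball}. By Pinsker's inequality, the total variation distance is at most $\min\{1,\sqrt m\,r^2\}\le m^{1/4}r$. Since probabilities do not exceed one, we conclude that
$$
\PP(\Psi(S)<u)\le2\delta+C(m^{1/4}(\eps+\lambda)u)^\gamma,\qquad u\ge1.
$$
The second part of \eqref{psi} follows, because $\E\sup_{|y|\le t}\psi(S+y)\le\int_0^\infty e^{-v}\,\PP(\Psi(S)<t/\lambda+v)\dint v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For a test function $h$ put $F_\lambda(x):=\E h((x+\lambda N_\Gamma)/\sqrt{1+\lambda^2})$. This is the Ornstein--Uhlenbeck semigroup at time $\frac12\log(1+\lambda^2)$, so
\begin{equation}\label{OU}
\E h(S)-\E h(N_\Gamma)=\int_0^\infty\frac{\lambda}{1+\lambda^2}\,\mathcal S(F_\lambda)\dint\lambda.
\end{equation}
For the test functions of $\d_3$, both $|\nabla^2F_\lambda|$ and $|\nabla^3F_\lambda|$ are at most $C_m/(1+\lambda^2)$. For those of $\d_2$ we have $|\nabla^2F_\lambda|\le1/(1+\lambda^2)$, and Gaussian integration by parts gives $|\nabla^3F_\lambda|\le\|\Gamma^{-1}\|_{op}^{1/2}/(\lambda(1+\lambda^2))$. Thus (a) and (b) follow from Lemma \ref{smooth}.

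For (c) take $h=h_{K,\eps}$ and put $\Xi:=m^{\gamma/4}+\delta\eps^{-\gamma}$. Lemma \ref{weight} applies to $F_\lambda$, with $K$ and $\eps$ multiplied by $\sqrt{1+\lambda^2}$. For $\lambda\ge1$ it gives, with $i=0$ and Lemma \ref{smooth}, that $|\mathcal S(F_\lambda)|\le C\lambda^{-2}L$. This range contributes at most $CL$ to \eqref{OU}.

Let $\lambda<1$. Then $\Lambda\le C\Xi(\eps+\lambda)^\gamma$, and so $\min\{1,\lambda/\eps\}\Lambda\le C\Xi\lambda^\gamma$. Also $\sum_{k<\kappa}\nu_kR_k\le\lambda^{1-\gamma}L$. Lemma \ref{expansion}, applied to $F_\lambda/(C\min\{1,\lambda/\eps\})$, yields
\begin{equation}\label{small}
\lambda|\mathcal S(F_\lambda)|\le C\Xi\lambda^{\gamma-1}\sum_k\nu_k{\bf1}\{R_k>\lambda\}+CL\lambda^{2-\gamma}|\E\nabla^3F_\lambda(S)|.
\end{equation}
The integral of the first summand over $(0,1)$ is at most $C\Xi L$. For the second we use
$$
|\E\nabla^3F_\lambda(S)|\le\begin{cases}C\Xi\lambda^{-1}\eps^{\gamma-2},&\lambda\le\eps,\\ C(1+\delta\lambda^{-3}),&\lambda>\eps.\end{cases}
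$$
The first bound is Lemma \ref{weight} with $i=2$. For the other, put all three derivatives on the Gaussian density. As $h$ is a mixture of indicators of convex sets, replacing $S$ by $N$ costs at most $C\delta\lambda^{-3}$, and $|\E\nabla^3F_\lambda(N)|\le C$. So the second summand in \eqref{small} also has integral at most $C\Xi L$.

By \eqref{smoothing} there is thus a constant $C_1$ such that
$$
\delta\le4m^{1/4}\eps+C_1(m^{\gamma/4}+\delta\eps^{-\gamma})L.
$$
Choose $\eps^\gamma=2C_1L$ and put $z:=m^{1/4}\eps$. Then $\delta\le\min\{1,8z+z^\gamma\}\le9z^\gamma=18C_1m^{\gamma/4}L$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on constants may depend on the data and on the constants in the hypotheses, but not on $s$, $x$ or the level. The following estimate is proved in Section \ref{sec:cov}.

\begin{prop}\label{covdiff}
Let the assumptions of Theorem \ref{thm1} hold, except possibly the first inequality in \eqref{range}. Then there is a matrix $\Sigma$ with $|\Sigma(s)-\Sigma|\le Cs^{-1/d}$ for all $s\ge1$.
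\end{prop}

We begin by cutting the scores into layers. Let $Q_k,V_k\ge1$ be non-decreasing sequences with bounded successive ratios such that $Q_k\to\infty$, $2^{-k}Q_k\to0$ and
\begin{equation}\label{Vk}
\PP(\V_s>V_k)+e^{-V_k}\le C2^{-k}.
\end{equation}
As before, $r_k:=V_k^{1/d}$ and $R_k:=V_kQ_k$. Let $\Pi_k$ be the metric projection of $\R^m$ onto the centered ball of radius $Q_k$, and let $c_g:=2\kappa_d\|g\|_\infty+2$. For $\wx\in\M$ define
\begin{equation}\label{trunc}
\xi_{s,k}(\wx,\M):={\bf1}\{\#(\M\cap B(x,r_k/\ell))\le c_gV_k\}\ \Pi_k\xi_s^{[r_k]}(\wx,\M).
\end{equation}
Put $\xi_{s,-1}:=0$ and $\xi^\pm_{s,k}:=\xi_{s,k}\pm\xi_{s,k-1}$. We need two properties of these scores.

First, a set of diameter at most $r_k/\ell$ contains at most $c_gV_k$ points of $\M$ for which the indicator in \eqref{trunc} is one. By covering, for every configuration $\M$ and every ball $B$ of radius $O(r_k/\ell)$,
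\begin{equation}\label{pack}
\sum_{\wx\in\M\cap B}|f(x)\xi^\pm_{s,k}(\wx,\M)|\le CR_k.
\end{equation}

Second, a Poisson variable with mean $\mu$ exceeds $t$ with probability at most $e^{2\mu-t}$. So for $\M=\P_{sg}\cup\{\wx\}$ the indicator vanishes with probability at most $e^{-V_k}$. By \eqref{stab} and \eqref{Vk}, $\E|\xi_{s,k}-\Pi_k\xi_s|\le C2^{-k}Q_k$, where the scores are evaluated at $(\wx,\P_{sg})$ and $x\in A$. Hence $\xi_{s,k}\to\xi_s$ in $L^1$, uniformly in $x\in A$, and
\begin{equation}\label{L1}
\E|\xi^-_{s,k}|\le CQ_k\big(2^{-k}+\PP(|\xi_s|>Q_{k-1})\big),\qquad Q_{-1}:=0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
The second case follows from the first by taking $\beta$ large. In the first case we may decrease $\beta$ so that $q/p+(q-1)/\beta=1$, and we put $(a,b,\gamma):=(1/p,1/\beta,q-2)$. In the third case we put $(a,b,\gamma):=(1/p,0,p-2)$. Both choices satisfy \eqref{crit}. Take $\eta$ from Theorem \ref{general}, decreased so that $\eta\le a/2$, and $\eta\le b/2$ if $b>0$.

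Fix $s$, and let $\xi:=|\xi_s(\wx,\P_{sg})|$ with $x$ independent and uniform in $A$. Put $t_0:=C_{mom}$ and $t_k:=\inf\{t\ge0:\PP(\xi>t)\le2^{-k}\}$ for $k\ge1$. Then $\sum_k2^{-k}t_k^p\le3C_{mom}^p$. We pass to the slowly varying envelope
$$
Q_k:=2^{k/p}\sup_{j\ge0}2^{-\eta|j-k|}2^{-j/p}t_j .
$$
This sequence satisfies \eqref{growth}, and
$$
Q_0\ge1,\qquad\PP(\xi>Q_k)\le2^{-k},\qquad\sum_k2^{-k}Q_k^p\le CC_{mom}^p.
$$
In the first case construct $V_k$ from $\V_s$ in the same way, so that $\sum_k2^{-k}V_k^\beta\le CC_{stab}^\beta$ and $V_k\ge2^{kb/2}$. In the third case take $V_k:=k_0(k+k_0)$ with a large constant $k_0$. In both cases \eqref{growth} and \eqref{Vk} hold.

Let $X_j$ be the restriction of $\P_{sg}$ to the cube $\ell^{-1}(j+[0,1)^d)$, and let $Y_{i,k}$ be the centered version of
$$
\frac1{\sqrt s\ \#\square(0,r_k)}\sum_{j\in\square(i,r_k)}\ \sum_{\wx\in X_j}f(x)\,\xi^-_{s,k}(\wx,\P_{sg}).
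$$
It is a function of $(X_j)_{j\in\square(i,3r_k)}$. By the Mecke formula \cite{LP}, $\sum_k\sum_iY_{i,k}=\wH_s$ in $L^1$. By \eqref{pack}, \eqref{L1} and the Mecke formula, \eqref{layers} holds with $n=Cs\Vol(A)$ and with $CQ_k/\sqrt s$ and $3^dV_k$ in place of $Q_k$ and $V_k$.

In the first case H\"older's inequality gives
$$
L\le C\Vol(A)s^{1-q/2}\sum_k2^{-k}Q_k^qV_k^{q-1}\le C\Vol(A)\,C_{mom}^qC_{stab}^{q-1}s^{1-q/2},
$$
where $C$ depends only on $d,p,\beta,\|g\|_\infty$. In the third case we split the sum at $k_1:=C_2(1+\log s)$. For a large constant $C_2$,
$$
L\le Cs^{1-p/2}k_1^{p-1}\sum_{k\le k_1}2^{-k}Q_k^p+C\sum_{k>k_1}k\,2^{-k(1-2/p)}\le C\rho(s).
$$
Parts (a) and (b) of Theorem \ref{general} give the bounds for $\d_3$ and $\d_2$. The convex distance is invariant under invertible linear maps. So we may apply Theorem \ref{general}(c) to $\Sigma(s)^{-1/2}\wH_s$, which multiplies each $Q_k$ by $\|\Sigma(s)^{-1}\|_{op}^{1/2}$. This proves the remaining assertions.
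\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $q\ge2+2/d$, Theorem \ref{thm2} applies with $\rho(s)\le s^{-1/d}$. For $\d\in\{\d_2,\d_3\}$, interpolation between the covariance matrices gives $\d(N_{\Sigma(s)},N_\Sigma)\le C|\Sigma(s)-\Sigma|$. If $\Sigma$ is positive definite, the same holds for $\d_{convex}$ by Pinsker's inequality, and $\Sigma(s)^{-1}$ is bounded for large $s$. The triangle inequality and Proposition \ref{covdiff} prove the assertions for large $s$. For the remaining $s$ all three distances are bounded.
\end{proof}

Next we justify Remark (i). Recall that a radius of stabilization in the sense of \cite{SY} is a function $R=R_s(\wx,\M)$ such that $\xi_s(\wx,\M\cup\mathcal A)=\xi_s(\wx,(\M\cup\mathcal A)\cap B(x,R))$ for all sets $\mathcal A$ of at most nine marked points. It is locally determined if each event $\{R\le r\}$ depends only on $\wx$ and $\M\cap B(x,r)$.

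\begin{lemm}\label{compare}
If $\PP(R_s(\wx,\P_{sg})\ge r)\le Ce^{-csr^d}$ for all $r$, $s$ and $x$, then the scores are exponentially stabilizing in our sense. If $R_s$ is locally determined, one may take $\xi_s^{[r]}(\wx,\M)=\xi_s(\wx,\M\cap B(x,r/\ell))$. This choice works for every input process with the same tail bound, and it preserves scaling.
\end{lemm}

\begin{proof}
Put $B:=B(x,r/\ell)$. If $R_s$ is locally determined and $R_s(\wx,\M)\le r/\ell$, then $R_s(\wx,\M\cap B)=R_s(\wx,\M)$. So the scores of $\M$ and $\M\cap B$ agree.

In general, let $G:=\xi_s(\wx,\P_{sg})$ and let $G'$ be obtained by resampling $\P_{sg}$ outside $B$. Inserting a point at $y$ does not change $G$ if $|y-x|>R_s$. The Poincar\'e inequality for the process outside $B$ (see \cite[Chapter 18]{LP}) therefore gives, for all $t\in\R^m$,
$$
\tfrac12\E|e^{\mathrm i\langle t,G\rangle}-e^{\mathrm i\langle t,G'\rangle}|^2\le4s\int_{B^c}\PP(R_s\ge|y-x|)g(y)\dint y\le Ce^{-cr^d}.
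$$
Averaging over a Gaussian $t$ whose variance tends to infinity yields $\PP(G\ne G')\le Ce^{-cr^d}$. Let $\xi_s^{[r]}$ be the coordinatewise smallest conditional median of $G$ given $\wx$ and $\P_{sg}\cap B$. Considering whether or not the conditional law has an atom of mass greater than $1/2$, we get $\PP(G\ne\xi_s^{[r]})\le2\PP(G\ne G')$.
\end{proof}

\noindent{\bf A family of examples.} The lower bounds come from one construction. Let $m=1$, $W=\R^d$, $A=[0,1]^d$, $f={\bf1}_A$ and $1\le g\le2$. We describe the scores after dilating the configuration by $\ell$. For each level $j\ge1$ choose $v_j\ge1$, $y_j>0$ and $0<\pi_j\le\alpha_j\le1$ such that the numbers $a_j:=\pi_j/(\alpha_jv_j)$ have sum at most $1/2$. Let $\varrho_j$ be the radius of a ball of volume $v_j$.

According to its mark, a point is a \emph{carrier} with probability $1/4$, a \emph{witness} with probability $1/4$, a \emph{$j$-anchor} with probability $a_j$, or none of these. The mark of $z$ also contains an independent standard Gaussian variable $G_z$ and an independent uniform variable. Whether a $j$-anchor $z$ is \emph{active} is decided by its uniform variable and the witnesses in $B(z,2\varrho_j)$. We use rules for which a $j$-anchor at $\ell x$ is active with probability $\alpha_{j,s}(x)\le\alpha_j$. Two of them, both for $g\equiv1$, are:
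\begin{itemize}
\item[(I)] every anchor is active, and $\alpha_j=1$;
\item[(II)] $z$ is active if $B(z,2\varrho_j)$ contains no witness, and $\alpha_j=\exp(-2^{d-2}v_j)$.
\end{itemize}
Only carriers have non-zero scores. The score of a carrier $x$ is
$$
G_x+\sum_j\xi^{(j)},\qquad\xi^{(j)}:=y_j\sum_{z\in B(x,\varrho_j)\text{ active $j$-anchor}}G_z,
$$
or zero if the series diverges. The number $K_j$ of $j$-anchors in $B(x,\varrho_j)$ is Poisson with mean at most $2a_jv_j\le2$. Hence
$$
\PP(\xi^{(j)}\ne0)\le2\pi_j,\qquad\E|\xi^{(j)}|^p\le Cy_j^p\alpha_j\E K_j^p\le Cy_j^p\pi_j .
$$
Define $\xi_s^{[r]}$ by omitting the levels with $3\varrho_j>r$. Then the scores have $p$ moments if $\sum_jy_j\pi_j^{1/p}\le C$, and they are stabilizing of order $\beta$ if $\sum_j\pi_jv_j^\beta\le C$.

Under rule (II), $\xi^{(j)}=0$ as soon as $B(x,\varrho_j)$ contains a witness. So the scores are exponentially stabilizing, and three times the distance to the nearest witness is an almost surely finite, monotone and locally determined radius of stabilization. Nine inserted points with random marks change the bound on $\E K_j^p$ only by a constant factor.

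Let $n_j(z)$ be the number of carriers in $B(z,\varrho_j)\cap\ell A$. Given everything except the variables $G_z$, the sum $\wH_s$ is centered Gaussian with variance
$$
\mathcal U_s:=\frac1s\Big(\#\{\text{carriers in }\ell A\}+\sum_jy_j^2\sum_{z\text{ active $j$-anchor}}n_j(z)^2\Big).
$$
With $\mu_{j,s}(x):=\E n_j(\ell x)$, which is $v_j/4$ times the average of $g{\bf1}_A$ over $B(x,\varrho_j/\ell)$, we get
\begin{equation}\label{var}
\Sigma(s)=\E\mathcal U_s=\frac14\int_Ag\dint x+\sum_jy_j^2a_j\int_{\R^d}g\,\alpha_{j,s}\,(\mu_{j,s}+\mu_{j,s}^2)\dint x.
\end{equation}
The $j$th summand is $O(w_j)$, where $w_j:=y_j^2\pi_jv_j$. We shall always have $\sum_jw_j\le1$, so that $1/4\le\Sigma(s)\le C$. Under (I) and (II), if the parameters do not depend on $s$, then $\Sigma(s)$ has a limit $\Sigma$. In this case $\Sigma(s)\le\Sigma$, because $\mu_{j,s}\le v_j/4=\int\mu_{j,s}$.

The function $\frac12e^{-t^2/2}$ is a test function for $\d_2$ and $\d_3$, and it is a mixture of indicators of intervals. Hence $2\d(\wH_s,N_{\sigma^2})\ge\E(1+\mathcal U_s)^{-1/2}-(1+\sigma^2)^{-1/2}$. Since $u\mapsto(1+u)^{-1/2}$ is strictly convex and decreasing,
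\begin{equation}\label{lower}
\d(\wH_s,N_{\sigma^2})\ge c\,\PP(\mathcal U_s\ge\Sigma(s)+1)+c\,(\sigma^2-\Sigma(s)),\qquad\Sigma(s)\le\sigma^2\le C.
\end{equation}

Under (I) or (II), the number $K$ of active $j$-anchors in $\ell A$ has mean $s\pi_j/v_j$. Anchors at distance greater than $4\varrho_j$ are activated independently, so $\E K(K-1)\le(\E K)^2+4^d\E K$. Thus $\PP(K>0)\ge c\min\{1,s\pi_j/v_j\}$. If $v_j\le s$ and $z\in\ell A$, then $n_j(z)\ge cv_j$ with probability at least $c$, independently of the anchors and witnesses. Consequently there is a constant $M\ge1$, depending only on $d$, such that
\begin{equation}\label{jump}
\PP(\mathcal U_s\ge\Sigma(s)+1)\ge c\min\{1,s\pi_j/v_j\}\qquad\text{if }v_j\le s\text{ and }y_jv_j=M\sqrt s.
\end{equation}

\begin{proof}[Proof of Proposition \ref{opt2}]
If $\rho(s)=s^{-1/2}$, take $g\equiv1$ and $\xi_s\equiv1$, so that $H_s$ is Poisson with mean $s$. It has an atom of order $s^{-1/2}$, and $|\E\sin\wH_s|$ is of the same order.

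Otherwise we use a single level whose parameters depend on $s$, and no level if $s$ is small. Put $y:=M\sqrt s/v$ and $\pi:=y^{-p}$. Then
$$
s\pi/v=M^{-p}s^{1-p/2}v^{p-1},\qquad w=M^2s\pi/v.
$$
In the first case take rule (I) and $v^{1+\beta/p}=M\sqrt s$. Then $\pi=v^{-\beta}$, $s\pi/v=M^{-q}s^{1-q/2}$ and $w\le1$. In the third case take rule (II) and $v=2^{1-d}\log s$. Then $\pi\le\alpha=s^{-1/2}$ and $w\le1$ for large $s$. In both cases \eqref{lower} with $\sigma^2=\Sigma(s)$ and \eqref{jump} give the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{opt1}]
Now the parameters do not depend on $s$. Put $y_j:=2^{-j}\pi_j^{-1/p}$, and define $s_j$ by $y_jv_j=M\sqrt{s_j}$.

(b) Take rule (II), $v_j=4^j$ and $\pi_j=\alpha_j$. Then $w_j=\alpha_j^{1-2/p}$, so $\sum_jw_j\le1$ after finitely many levels are discarded. Moreover,
$$
s_j\pi_j/v_j=M^{-p}2^{j(p-2)}s_j^{-1/d}.
$$
Apply \eqref{lower} with $\sigma^2=\Sigma$ and \eqref{jump} along the sequence $s_j$.

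(a) Put $\pi_j:=2^{-j}v_j^{-\beta}$. With $\beta':=\beta(1-2/p)>1$ we have
\begin{equation}\label{wj}
8^{-j}v_j^{1-\beta'}\le w_j\le4^{-j}v_j^{1-\beta'}.
\end{equation}
If $q<2+2/d$, take rule (I) and $v_j=4^{j^2}$. Then $s_j\pi_j/v_j=s_j^{1-q/2+o(1)}$, and we conclude as in (b).

It remains to treat the case that only the second inequality in \eqref{range} fails. Then $1+2/d<\beta'\le3/2+1/d$. We use a rule which detects the gradient of $g(x):=\min\{2,\max\{1,1+x_1\}\}$. Put $\alpha_j:=\Phi(-8^j)$. Let $n_-$ and $n_+$ count the witnesses in $B(z,\varrho_j)$ whose first coordinate is smaller and larger, respectively, than that of $z$, and let $n:=n_-+n_+$. Let $\chi_j(n_-,n_+)\in[0,1]$ be the randomized one-sided binomial test of exact level $\alpha_j$. That is, for each $n$ it is a non-decreasing threshold function of $n_-$ with mean $\alpha_j$ under $\mathrm{Bin}(n,1/2)$. The anchor $z$ is active if its uniform variable is below $\chi_j$.

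Given $n$, the law of $n_-$ is $\mathrm{Bin}(n,1/2-\vartheta)$, where $\vartheta\ge0$ because $g$ is non-decreasing in $x_1$. So $\alpha_{j,s}\le\alpha_j$, with equality for stationary input. Let $z=\ell x$ with $x$ in the interior of $A$. For large $s$, the variable $n$ is Poisson with mean $g(x)v_j/4$, and $\vartheta=c_d\varrho_j/(\ell g(x))$ with a constant $c_d>0$. Differentiating at $\vartheta=0$ gives
$$
\lim_{s\to\infty}\ell(\alpha_j-\alpha_{j,s}(x))=\frac{2c_d\varrho_j}{g(x)}\,\E_{\vartheta=0}[(n_--n_+)\chi_j].
$$
The quantity $n^{-1/2}\E_{\vartheta=0}[(n_--n_+)\chi_j\mid n]$ is non-negative. By the central limit theorem it tends to $\Phi'(8^j)>8^j\alpha_j$ as $n\to\infty$. We can therefore choose $v_j\ge4^j$ so large that $\pi_j\le\alpha_j$ and that the above limit is at least $c\,8^j\alpha_jv_j^{1/2+1/d}$ for all $x$ in the interior of $A$.

By dominated convergence, \eqref{var} has a limit $\Sigma$. Let $\widetilde\Sigma(s)$ be \eqref{var} with $\alpha_j$ in place of $\alpha_{j,s}$. Since $\int|\mu_{j,s}-v_jg{\bf1}_A/4|\le Cv_j\varrho_j/\ell$, the upper bound in \eqref{wj} gives
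$$
\ell\,|\widetilde\Sigma(s)-\Sigma|\le C\sum_jw_j\varrho_j<\infty.
$$
On the other hand, Fatou's lemma and the lower bound in \eqref{wj} give
$$
\liminf_{s\to\infty}\ell(\widetilde\Sigma(s)-\Sigma(s))\ge c\sum_j8^jw_jv_j^{1/2+1/d}=\infty.
$$
Thus $\ell(\Sigma-\Sigma(s))\to\infty$, and \eqref{lower} completes the proof.
\end{proof}

\section{Convergence of the covariances}\label{sec:cov}

As in \cite{SY}, we compare $\P_{sg}$ near $x$ with $\P_{sg(x)}$. We do so through likelihood ratios instead of a coupling. The cost is then the square root of the volume involved, and no monotonicity is required.

\begin{lemm}\label{LR}
Let $t\ge2$, and let $B$ be a ball of volume at most $v$, where $v\ge1$. Let $u_0\in(0,\|g\|_\infty]$, and let $u\ge0$ satisfy $|u-u_0|\le\eps$ on $B$. If $G$ is a function of the configuration in $B$ and of an independent mark, with $|G|\le1$, then
$$
u_0\,|\E G(\P_u)-\E G(\P_{u_0})|\le C\eps\sqrt v\,\big(\E|G(\P_u)|+\E|G(\P_{u_0})|\big)^{1-1/t},
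$$
where $C$ depends only on $t$ and $\|g\|_\infty$.
\end{lemm}

\begin{proof}
Put $\vartheta:=\eps\sqrt v/u_0$. The claim is trivial for $\vartheta\ge1$, so let $0<\vartheta<1$. With $\varphi:=u/u_0-1$ define
$$
\mathcal L(z):=\exp\Big(-zu_0\int_B\varphi\dint y\Big)\prod_{y\in\P_{u_0}\cap B}(1+z\varphi(y)),\qquad z\in\mathbb C.
$$
The function $e(z):=\E G(\P_{u_0})\mathcal L(z)$ is entire, with $e(0)=\E G(\P_{u_0})$ and $e(1)=\E G(\P_u)$. For $|z|\le1/\vartheta$ we have $|z\varphi|\le v^{-1/2}\le1$ on $B$, whence
$$
\E|\mathcal L(z)|^t=\exp\Big(u_0\int_B\big(|1+z\varphi|^t-1-t\operatorname{Re}(z\varphi)\big)\dint y\Big)\le\exp\Big(Cu_0\int_B|z\varphi|^2\dint y\Big)\le C.
$$
By H\"older's inequality, $|e(z)|\le C(\E|G(\P_{u_0})|)^{1-1/t}$ on this disc. The Schwarz lemma bounds $|e(1)-e(0)|$ by $2\vartheta$ times this quantity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{covdiff}]
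We use the layers \eqref{trunc} with $Q_k:=2^{k/p}$ and $V_k:=2^{k/\beta}$. By Markov's inequality, \eqref{Vk} holds and \eqref{L1} gives $\E|\xi^-_{s,k}|\le C2^{-k}Q_k$ for every $x\in A$, both for $\P_{sg}$ and for $\P_{sg(x)}$. Since the scores are scaled, $\xi^\pm_{s,k}(\wx,\M)=\zeta_k^\pm(\wx,\ell(\M-x))$ with functions $\zeta_k^\pm$ not depending on $s$. Let $H_k^\pm$ be defined like $H_s$ with the scores $\xi^\pm_{s,k}$, and put $C_k(s):=s^{-1}\Cov(H_k^-,H_k^+)$.

Fix $k$ and $x\in A$, and let $\widehat0$ be the origin equipped with the mark of $x$. Define
$$
Z(\M):=f(x)\zeta_k^-(\wx,\M\cup\{\widehat0\}),\qquad T_s(\M):=\sum_{\widehat y\in\M\cap B(0,2r_k)}f(x_y)\,\zeta_k^+(\widehat{x_y},\M-y),
$$
where $x_y:=x+y/\ell$ carries the mark of $y$. Let $T_\infty$ be defined in the same way with $x_y:=x$. These functionals depend only on $\M\cap B(0,3r_k)$. We have $|Z|\le2Q_k$, and $|T_s|,|T_\infty|\le CR_k$ as in \eqref{pack}. Put
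$$
c(u,T):=\E\big[Z(\P_u)\otimes T(\P_u\cup\{\widehat0\})\big]-\E Z(\P_u)\otimes\E T(\P_u).
$$
The contribution to $H_k^+$ of the points outside $B(x,2r_k/\ell)$ is independent of $\xi^-_{s,k}(\wx,\P_{sg})$ and is not affected by inserting $\wx$. So the Mecke formula yields
$$
C_k(s)=\int_Ag(x)\,c(u_s,T_s)\dint x,\qquad u_s(y):=g(x+y/\ell).
$$
We compare this with
$$
C_k:=\int_Ag(x)\,c(g(x),T_\infty)\dint x.
$$
Both integrands are $O(2^{-k}Q_kR_k)$. The same argument bounds $s^{-1}\Cov(H_k^-)$ by this geometrically decreasing quantity, so $\sum_kH_k^-$ converges to $H_s$ in $L^2$. By telescoping, $\Sigma(s)$ is the symmetric part of $\sum_kC_k(s)$. Let $\Sigma$ be the symmetric part of $\sum_kC_k$.

By \eqref{bdry}, the points $x\in A$ within distance $3r_k/\ell$ of $\partial W\cup\bigcup_i\partial A_i$ contribute at most $C2^{-k}Q_kR_kr_k/\ell$ to $|C_k(s)-C_k|$. Consider any other $x\in A$ with $g(x)>0$. At most $CV_k$ summands of $T_s$ and $T_\infty$ are non-zero. By the Lipschitz assumptions, corresponding summands differ by at most $CQ_kr_k/\ell$. Hence
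$$
|c(u_s,T_s)-c(u_s,T_\infty)|\le C2^{-k}Q_kR_kr_k/\ell.
$$
Moreover, $|u_s-g(x)|\le Cr_k/\ell$ on $B(0,3r_k)$. Applying Lemma \ref{LR} coordinatewise to the three expectations in $c(\cdot,T_\infty)$, we obtain
$$
g(x)\,|c(u_s,T_\infty)-c(g(x),T_\infty)|\le C2^{-k(1-1/t)}Q_kR_kV_k^{1/2}r_k/\ell .
$$
Altogether,
$$
|\Sigma(s)-\Sigma|\le Cs^{-1/d}\sum_k2^{-k(1-1/t)}Q_k^2V_k^{3/2+1/d}.
$$
By the second inequality in \eqref{range}, the series converges if $t$ is large enough.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ball} K. Ball (1993). The reverse isoperimetric problem for Gaussian measure. \emph{Discrete Comput. Geom.} 10, 411--420.
\bibitem{BX} A. D. Barbour and A. Xia (2006). Normal approximation for random sums. \emph{Adv. in Appl. Probab.} 38, 693--728.
\bibitem{B} V. Bentkus (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} 113, 385--402.
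\bibitem{CS} L. H. Y. Chen and Q.-M. Shao (2004). Normal approximation under local dependence. \emph{Ann. Probab.} 32, 1985--2028.
\bibitem{Fang} X. Fang (2012). \emph{Multivariate, combinatorial and discretized normal approximations by Stein's method}. PhD thesis, National University of Singapore.
\bibitem{FR} X. Fang and A. R\"ollin (2015). Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics. \emph{Bernoulli} 21, 2157--2189.
\bibitem{F} J. Fischer (2019). Quantitative normal approximation for sums of random variables with multilevel local dependence structure. arXiv:1905.10273.
\bibitem{G} F. G\"otze (1991). On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} 19, 724--739.
\bibitem{J} M. Jirak (2026). Optimal nonuniform Berry--Esseen bound with sharp weak dependence. arXiv:2612.00524.
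\bibitem{LSY} R. Lachi\`eze-Rey, M. Schulte and J. E. Yukich (2019). Normal approximation for stabilizing functionals. \emph{Ann. Appl. Probab.} 29, 931--993.
\bibitem{LPS} G. Last, G. Peccati and M. Schulte (2016). Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165, 667--723.
\bibitem{LP} G. Last and M. Penrose (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem{L} Z. Ling (2026). The multivariate Berry--Esseen theorem with an absolute constant. arXiv:2611.02195.
\bibitem{PY} M. D. Penrose and J. E. Yukich (2005). Normal approximation in geometric probability. In \emph{Stein's Method and Applications}, 37--58. Singapore University Press.
\bibitem{Rio} E. Rio (2017). \emph{Asymptotic Theory of Weakly Dependent Random Processes}. Springer.
\bibitem{SY2} M. Schulte and J. E. Yukich (2019). Multivariate second order Poincar\'e inequalities for Poisson functionals. \emph{Electron. J. Probab.} 24.
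\bibitem{SY} M. Schulte and J. E. Yukich (2021). Rates of multivariate normal approximation for statistics in geometric probability. arXiv:2103.00625.
\bibitem{T} T. Trauthwein (2024). Multivariate second-order $p$-Poincar\'e inequalities. arXiv:2409.02843.
\bibitem{TY} T. Trauthwein and J. E. Yukich (2026). Second-order Poincar\'e inequalities and localization on the Poisson space. arXiv:2605.23292.
\end{thebibliography}

\end{document}
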